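\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\X{\mathcal{X}}
\def\M{\mathcal{M}}
\def\DD{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\newcommand{\parag}[1]{\medbreak\par\noindent{\bfseries\itshape #1}}

\title{The Tube Areas of Planar Lattice Fractals and their Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A self-similar set is of \emph{lattice} type if its contraction ratios are
integer powers of one number. The volume of its $\e$-neighbourhood then behaves
like a power of $\e$ times a periodic function of $\log\e$. A conjecture of
Lapidus (1993) asserts that this function is not constant when the dimension is
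not an integer, so that the set is not Minkowski measurable. This is known on
the line (Kombrink, Winter; 2020). In the plane, it was known under a
piecewise-polynomial volume hypothesis and for some explicit families. Under the
open set condition, we prove the conjecture for all planar sets of \emph{finite
type}, more generally whenever neighbouring pieces have subexponentially many
relative positions, and for all \emph{totally disconnected} planar sets. The
main proof writes the third derivative of the area as a sum over the corners of
the neighbourhood. Once the radius is decoupled from the contacts of these
corners, the sum obeys a convexity inequality that excludes a pure power law.
\end{abstract}

\maketitle

\section{\bf Introduction}

A classical way of measuring a compact set $F\subset\R^d$ is through the volume
$V_F(\e)$ of its \emph{tube}, the set of points within distance $\e$ of $F$. The
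set is \emph{Minkowski measurable}, with dimension $D$, if
\begin{equation}\label{eq0}
V_F(\e)\mathop{\sim}_{\e\to0}\M\cdot\e^{d-D},\qquad 0<\M<\infty.
\end{equation}
Interest in this property comes largely from spectral geometry, where $\M$
enters the modified Weyl--Berry conjecture for drums with a fractal
boundary~\cite{Lapidus93}.

Self-similar sets satisfying the open set condition come in two kinds. They are
\emph{lattice} if all contraction ratios are integer powers of one number, and
\emph{nonlattice} otherwise. Nonlattice sets obey~\eqref{eq0}, by results of
Lapidus~\cite{Lapidus93} and Falconer~\cite{Falconer95} on the line, and of
Gatzouras~\cite{Gatzouras00} in general. For lattice sets, renewal theory gives
\begin{equation}\label{eq1}
V_F(\e)\mathop{\sim}_{\e\to0}\Pi(\log\e)\cdot\e^{d-D},
\end{equation}
with $\Pi$ periodic. Lapidus~\cite[Conj.~3]{Lapidus93} conjectured, for
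$d-1<D<d$, that $\Pi$ is never constant. The conjecture was later extended to
all non-integer $D$; see~\cite[\S5.2]{Gatzouras00} and~\cite{KoPeWi16}.

For $d=1$, it was proved by Kombrink and Winter~\cite{KoWi20}, after a special
case due to Lapidus and van Frankenhuijsen~\cite{LavF13}. For $d=2$, the most
general result is that of Kombrink, Pearse and Winter~\cite{KoPeWi16}, which
extends~\cite{DKORU13,LaPeWi13}. It requires the area of the tube inside a
generating region to be a piecewise polynomial in $\e$ (the ``pluriphase''
condition). This is restrictive, since the union of two overlapping discs
already has a transcendental area. Beyond it, Freiberg and
Lippold~\cite{FrLi25,FrLi26} have recently treated two explicit families of
dusts.

The difficulty can be seen on Mellin transforms. The tube area is a harmonic
sum, whose transform is the product of an elementary factor, with poles in
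vertical arithmetic progression, and of the transform of a base function. The
residues at these poles are the Fourier coefficients of $\Pi$. Beaton, Flajolet
and Guttmann~\cite{BeFlGu11} met the same structure when counting prudent
polygons by area. They found oscillations of amplitude about $10^{-9}$, which
shows how little numerical evidence can say on such questions. Their base
function has the transform $\pi/\sin\pi s$, which never vanishes. For a fractal
the base function is unknown, and its transform might cancel every non-real
pole.

Our proof resembles~\cite{BeFlGu11} in two ways. One is that we \emph{decouple} the small
variable from parameters that in truth depend on it. The other is the contrast,
which then appears, between a \emph{regular series} with elementary exponents
and the \emph{singular} power produced by the poles. Here the parameters are the
places where $F$ is touched by empty discs of radius $\e$. When they are frozen,
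$\e V_F'''(\e)$ becomes a series in $\e^{-1/2}$ with nonnegative coefficients,
and this series cannot imitate a single power. The outcome, for planar lattice
sets of non-integer dimension, is
\begin{equation}\label{eq2}
\liminf_{\e\to0}\e^{D-2}V_F(\e)<\limsup_{\e\to0}\e^{D-2}V_F(\e),
\end{equation}
in each of two cases: $(i)$~the system has \emph{zero entropy}
(Definition~\ref{ent-def}), as do all systems of finite type; $(ii)$~the set has
a \emph{bottleneck} (Definition~\ref{neck-def}), as do all totally disconnected
sets. Nothing is assumed about the form of the tube area, and rotations of
infinite order are allowed. This falls short of the full planar conjecture: sets
with $1<D<2$ that satisfy neither $(i)$ nor $(ii)$ are not covered.

\parag{Plan and results of the paper.}
Section~\ref{sets-sec} gives the definitions and expresses the tube area in
terms of bounded clusters of pieces. It ends with our first result,
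Theorem~\ref{thm-neck}, which deals with bottlenecks by a short concavity
argument. Section~\ref{osc-sec} contains the main result,
Theorem~\ref{thm-main}, on systems of zero entropy. We show that the exposed
part of a self-similar set is flat, follow the corners of the tube as $\e$
grows, and justify the decoupling by estimates that are uniform enough to be
summed over all scales. Section~\ref{conclu-sec} describes what remains open.

\section{\bf Self-similar sets and their tubes}\label{sets-sec}

We fix the setting in Subsection~\ref{def-subsec}, decompose the tube area in
Subsection~\ref{sum-subsec}, and treat the easier of our two cases in
Subsection~\ref{neck-subsec}.

\subsection{Main definitions and results.}\label{def-subsec}
Let $S_1,\dots,S_N$, with $N\ge2$, be similarities of $\R^2$ with ratios
$r_i=r^{e_i}$, where $0<r<1$ and the $e_i$ are positive integers with greatest
common divisor~1. We always assume the \emph{open set condition}: there is a
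nonempty open set $O$, called \emph{feasible}, whose images $S_iO$ are disjoint
subsets of $O$. The attractor $F=\bigcup S_iF$ is normalized to have diameter~1.
It lies in $\overline O$, and its dimension $D$ satisfies $\sum r_i^D=1$. We
call such an $F$ a \emph{planar lattice set}.

For a word $w$, let $S_w$ be the corresponding composition, $r_w$ its ratio, and
$F_w=S_wF$ the corresponding \emph{piece}. Let $W_n$ be the set of words with
$r_w\le r^n$ that have no proper prefix with this property. Two classical facts
will be used.
\begin{itemize}
\item[$(\bf O_1)$] For fixed $R$, a disc of radius $Rr^n$ meets a bounded number
of pieces $F_w$, $w\in W_n$ (Hutchinson~\cite{Hutchinson81}).
\item[$(\bf O_2)$] Some feasible open set meets $F$ (Schief~\cite{Schief94}).
\end{itemize}

\begin{definition}\label{ent-def}
The system has \emph{zero entropy} if, for each $R>0$, the number of distinct
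maps $S_v^{-1}S_w$, with $v,w\in W_n$ and $\dist(F_v,F_w)\le Rr^n$, is
$e^{o(n)}$.
\end{definition}

A system is of \emph{finite type} (cf.~\cite{BaMe09}) if the pairs of pieces of
the same generation that intersect give finitely many maps $S_v^{-1}S_w$ in all.
It then has zero entropy. Indeed, consider two disjoint pieces of
generation~$n$, and let $m$ be the last generation in which their ancestors
meet. The ancestors of generation $m+1$ are in one of finitely many relative
positions, so their distance is at least $cr^m$. For the pairs of
Definition~\ref{ent-def}, this bounds $n-m$.

For instance, systems $z\mapsto(\omega_iz+t_i)/b$, where $b,t_i$ are Gaussian
(or Eisenstein) integers and the $\omega_i$ are units, are of finite type. They
include the von Koch curve and all carpets drawn on a square grid.

\begin{definition}\label{neck-def}
A \emph{bottleneck} is a closed disc, contained in a feasible open set, that
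meets $F$ in exactly two points, these being the ends of a diameter.
\end{definition}

The earlier results on non-measurability of lattice sets of non-integer
dimension can be tabulated as follows.
\[
\hbox{\small
\begin{tabular}{lll}
\hline\hline
\em Space & \em Hypothesis & \em References\\
\hline
$\R$ & none & Kombrink \& Winter~\cite{KoWi20}\\
$\R^d$ & pluriphase & Kombrink, Pearse \& Winter~\cite{KoPeWi16}\\
$\R^2$ & two families of dusts & Freiberg \& Lippold~\cite{FrLi25,FrLi26}\\
\hline\hline
\end{tabular}}
\]

\subsection{The tube area as a harmonic sum.}\label{sum-subsec}
For a compact set $X$, write $d(y)=\dist(y,X)$ and $V_X(\e)=\area\{d<\e\}$. We
begin with a form of Kneser's inequality~\cite{Kneser51}.

\begin{lemma}\label{lem-kneser}
The function $\sigma\mapsto V_X(\sqrt\sigma)$ is concave. If $X$ is finite, let
$\delta(y)$ be the distance at which the ray from the nearest point of $y$,
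through $y$, leaves the Voronoi cell of that point. Then, for $0<s<t$,
\begin{equation}\label{kneser}
2V_X(t)-V_X(s)-V_X\big(\sqrt{2t^2-s^2}\big)\ge
\area\{y: d(y)>s,\ \delta(y)\le t\}.
\end{equation}
\end{lemma}

\begin{proof}
For finite $X$, polar coordinates in each Voronoi cell give
\[
V_X(\sqrt\sigma)=\frac12\sum_{a\in X}\int_0^{2\pi}\min(\sigma,\delta^2)\,d\theta.
\]
The integrand is concave in $\sigma$. Its second difference at
$s^2,t^2,2t^2-s^2$, signed as in~\eqref{kneser}, equals $\delta^2-s^2$ when
$s<\delta\le t$. This proves~\eqref{kneser}. Concavity extends to compact sets
by approximation with finite subsets.
\end{proof}

In particular, on a compact interval of $(0,\infty)$, the function $V_X'$ is
bounded and of bounded variation, uniformly over sets of bounded diameter. We
write $V_X''$ for its pointwise derivative, which exists almost everywhere and
is uniformly bounded in $L^1$.

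A \emph{cluster} of generation $n$ is a nonempty set $T\subset W_n$ whose pieces
are pairwise within distance $4r^n$. Its \emph{shape} is
$X_T=r^{-n}\bigcup_{w\in T}F_w$, taken up to isometry. Let $\X_n$ be the set of
shapes of generation $n$. By $(\bf O_1)$, clusters have bounded size, and each
word belongs to boundedly many. A shape is determined by the number $r_v/r^n$
and the maps $S_v^{-1}S_w$, $w\in T$, for one $v\in T$. Zero entropy therefore
implies
\begin{equation}\label{subexp}
\#\X_n\le C_\gamma e^{\gamma n}\qquad\hbox{for every }\gamma>0.
\end{equation}
Define the rescaled areas $V_n$ and the numbers $u_n$ by
\[
V_n(\e)=r^{n(D-2)}V_F(r^n\e)\quad(1\le\e\le2),\qquad
\sum_{n\ge0}u_nz^n=\frac1{1-\sum_i r_i^Dz^{e_i}}.
\]
There are $u_nr^{-nD}$ words of ratio $r^n$. The only singularity of the last
fraction in the closed unit disc is a simple pole at $z=1$, so $u_n$ tends to a
limit $u_\infty>0$. The next statement refines the usual renewal
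argument~\cite{Gatzouras00,KoPeWi16}.

\begin{prop}\label{prop-sum}
There are a constant $\rho<1$ and real numbers $c_{m,X}$ such that
\begin{equation}\label{harm}
V_n=\sum_{m=0}^n u_{n-m}R_m,\qquad R_m=\sum_{X\in\X_m}c_{m,X}V_X,\qquad
\sum_{X\in\X_m}|c_{m,X}|=O(\rho^m).
\end{equation}
Hence $V_n$ tends to $V_\infty=u_\infty\sum R_m$, and $V_n''\to V_\infty''$ in
$L^1[1,2]$. If $F$ is Minkowski measurable, then $V_\infty(\e)=\M\e^{2-D}$.
\end{prop}

\begin{proof}
Apply inclusion--exclusion to the tubes of radius $r^n\e$ around the pieces of
generation $n$. Only clusters have nonempty intersections. Writing each
intersection in terms of unions, we get
\[
V_n=r^{nD}\sum_{T}\ \sum_{\emptyset\ne T'\subset T}(-1)^{\#T-\#T'}V_{X_{T'}}.
\]
Put $R_n=V_n-\sum_i r_i^DV_{n-e_i}$, with $V_m=0$ for $m<0$. This gives the
first identity. The second holds because $\X_{n-e_i}\subset\X_n$ for $n\ge e_i$.

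For large $n$, the clusters whose words all begin with $i$ contribute exactly
$r_i^DV_{n-e_i}$ to $V_n$. So $R_n$ only involves clusters with two different
initial letters. By $(\bf O_2)$, there are a feasible set $O$ and a word
$\omega$ with $F_\omega\subset O$. If $w$ has a prefix $v\omega$ with $v$
nonempty, then $F_w$ is at distance at least $cr_v$ from the complement of
$S_vO$, hence from all pieces with another initial letter. Thus the words
involved in $R_n$ avoid $\omega$ between positions $2$ and $c'n$, for some
$c'>0$. The sum of $r_w^D$ over such words is exponentially small, which proves
the bound.

It follows that $V_n'\to V_\infty'$ in the norm of bounded variation. The
remaining assertions are immediate.
\end{proof}

\subsection{Sets with a bottleneck.}\label{neck-subsec}
A bottleneck forces a large second difference, and concavity forbids any
compensation from the rest of the set. Kombrink and Winter~\cite{KoWi20} use a
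similar absence of cancellation on the line, for jumps of the first derivative.

\begin{theorem}\label{thm-neck}
A planar lattice set with a bottleneck is not Minkowski measurable. In
particular, no totally disconnected planar lattice set is Minkowski measurable.
\end{theorem}

\begin{proof}
Choose coordinates in which the bottleneck has centre $0$ and meets $F$ at
$a=(0,-\ell)$ and $b=(0,\ell)$. As $y\to0$, the nearest points of $y$ tend to
$\{a,b\}$, and $d(y)=\ell-|y_2|+o(|y|)$. Fix $K>0$, let $h>0$ be small, and put
\[
s=\ell-h,\qquad t=\ell+h,\qquad B=\{|y_1|\le Kh,\ |y_2|\le h/4\}.
\]
Every $y\in B$ satisfies $d(y)>s$, $|y-a|<t$ and $|y-b|<t$. Follow the ray from
a nearest point of $y$, through $y$, up to length $t$. This moves $y$ by at most
$2h$ in a nearly vertical direction, which brings it closer to one of $a,b$. The
ray has therefore left its Voronoi cell before length $t$.

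Let $O$ be the feasible set containing the bottleneck. The sets $S_wO$ with
$r_w=r^n$ are disjoint, and $F\cap S_wO=S_w(F\cap O)$. So the same description
holds in each rectangle $S_wB$. It persists if $F$ is replaced by a sufficiently
dense finite subset containing all the points $S_wa$, $S_wb$.
Applying~\eqref{kneser} and passing to the limit in this subset, we find
\[
2V_F(r^nt)-V_F(r^ns)-V_F\big(r^n\sqrt{2t^2-s^2}\big)\ge u_n\,r^{n(2-D)}Kh^2.
\]
If $F$ were measurable, letting $n\to\infty$ would give
\[
\M\left(2t^{2-D}-s^{2-D}-(2t^2-s^2)^{1-D/2}\right)\ge u_\infty Kh^2.
\]
The left side is $O(h^2)$, with a constant independent of $K$. This is absurd
for large $K$.

Finally, let $F$ be totally disconnected. By $(\bf O_2)$, take $z\in F\cap O$.
Take a second point $z'\in F$ very close to $z$, and a relatively open and
closed set $P\subset F$, of very small diameter, that contains $z$ but not $z'$.
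Let $a\in P$ and $b\in F\setminus P$ be at minimal distance. The closed disc of
diameter $[a,b]$ lies in $O$. Any other point of this disc is at distance less
than $|a-b|$ from both $a$ and $b$, so it is not in $F$. The disc is a
bottleneck.
\end{proof}

\section{\bf Oscillations}\label{osc-sec}

In the absence of a bottleneck, $V_F''$ can have jumps of both signs, and we see
no direct way of excluding cancellations between them. We shall instead examine
the tube area at a \emph{typical} radius.

The boundary of a tube has re-entrant corners, each being the centre of an empty
disc that touches the set at least twice. As $\e$ grows, each contact either
stays at a point or slides along a straight segment, apart from jumps. The jumps
may occur at a dense set of radii, but they do not affect derivatives at almost
every radius. These derivatives may thus be computed as though the set consisted
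of fixed points and lines.

\begin{theorem}\label{thm-main}
Let $F$ be a planar lattice set of non-integer dimension $D$, generated by a
system of zero entropy (for instance, of finite type). Then $F$ is not Minkowski
measurable.
\end{theorem}

The proof takes up the rest of this section. We fix a compact interval
$I=[\e_0,\e_1]\subset(0,\infty)$ and let $X$ be the shape of a cluster. The
positive constants $c,C,K$ may change from line to line. They depend on the
system and on $I$, but not on $X$.

For $x\notin X$, let $\Sigma(x)$ be the set of nearest points of $x$ in $X$. We
call $d(x)$ the \emph{level} of $x$, and $\dist(x,\conv\Sigma(x))/d(x)$ its
\emph{slope}. The derivative of $d$ at $x$ in a unit direction $e$ is
$\min_{a\in\Sigma(x)}e\cdot(x-a)/d(x)$. A positive slope is therefore the
largest rate of increase of $d$.

A \emph{corner} is a point $x$ of positive slope with at least two nearest
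points. The smallest circular arc containing $\Sigma(x)$ then has an angle
$2A<\pi$ and endpoints $a,b$, and the slope is $\cos A$. The \emph{sides} of $x$
are $[x,a]$ and $[x,b]$, and its \emph{chord} is $[a,b]$.
Figure~\ref{tab-fig} collects the notation.

\begin{figure}[ht]\small
\begin{center}
\begin{tabular}{lll}
\hline\hline
\em Quantity & \em Meaning & \em Reference\\
\hline
$A$, \ $\tau=\tan A$ & half-angle of a corner, and its tangent & above\\
$\Delta(x)$ & open triangle with vertices $x,a,b$ & \S\ref{corner-subsec}\\
$k\in\{0,1,2\}$ & number of non-flat contacts of a corner & \S\ref{flat-subsec}\\
$\eta$ & lower bound for the slope in a window & Lemma~\ref{lem-window}\\
$\DD$ & the operator $-\e\,d/d\e$ & \S\ref{dec-subsec}\\
\hline\hline
\end{tabular}
\end{center}
\caption{\label{tab-fig}\small Notation used throughout Section~\ref{osc-sec}.}
\end{figure}

\subsection{Flatness}\label{flat-subsec}
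A \emph{contact} is a pair $(a,u)$, with $a\in X$ and $|u|=1$, such that the
open disc $B(a+\e_0u,\e_0)$ misses $X$. Its \emph{margin} is the supremum of the
$\mu$ such that $X\cap B(a,\mu)$ contains the diameter orthogonal to $u$ and
lies in the half-plane $(y-a)\cdot u\le0$. The margin is $0$ if there is no such
$\mu$, and the contact is \emph{flat} otherwise.

A corner $x$ of level $\e\in I$ has the two contacts $(a,(x-a)/\e)$ and
$(b,(x-b)/\e)$. We let $k$ be the number of those that are \emph{not} flat.

Flatness is stable, in the following sense.
\begin{itemize}
\item[$(\bf F)$] If $(a,u)$ has margin greater than $\mu$, with $0<\mu\le1$,
then any contact $(a',u')$ with $|a-a'|+|u-u'|\le c\mu$ is flat, lies on the
same segment, and has $u'=u$.
\end{itemize}
Indeed, if $a'$ were strictly behind the segment, the ray from $a'$ in direction
$u'$ would meet the segment inside the empty disc. So $a'$ is on the segment,
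and its disc is tangent to it.

The next lemma says that empty discs never roll along a curved part of $X$. It
is a one-sided relative of the rigidity results of Mattila~\cite{Mattila82} and
of Bandt and Kravchenko~\cite{BaKr11}.

\begin{lemma}\label{lem-flat}
There is $p>0$ such that, for $0<\mu\le1$, the points of $X$ that carry a
contact of margin at most $\mu$ form a set of length at most $C\mu^p$. In
particular, the points carrying a non-flat contact form a set of length zero.
\end{lemma}

\begin{proof}
\emph{Reduction to a graph.} Split the contacts into a bounded number of
classes. In each class, after a rotation, $u$ is within angle $1/10$ of the
upward vertical and $a$ lies in a square of side $\min(1,\e_0)/100$. Over the
base of the square, let $\varphi$ be the lower envelope of the empty discs of
the class. It is Lipschitz and $\varphi(\xi)-C\xi^2$ is concave, so $\varphi'$
has variation at most $C$. No point of $X$ lies above the graph within vertical
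distance $\e_0$, and all the contact points of the class are on the graph.

Call a point $a\in X$ of the graph \emph{$\mu$-good} if $X\cap B(a,\mu)$
contains a non-vertical diameter and lies below it. A contact of the class at
such a point has margin at least $\mu$. We claim that \emph{every interval $U$
of the base contains an interval of length $c|U|$ over which all points of $X$
on the graph are $c|U|$-good.}

The lemma follows from the claim. Subdivide the base repeatedly into
$L=\lceil2/c\rceil$ equal parts. Each interval $U$ with $c|U|>\mu$ has a child
that can be discarded. After $j$ steps a fraction at most $(1-1/L)^j$ remains,
and we may take $j=\log_L(1/\mu)-O(1)$.

\emph{Proof of the claim.} Suppose it fails with $c=j^{-3}$, for some $X_j$,
$\varphi_j$, $U_j$ and every $j$. Choose a subinterval of $U_j$ of length
$|U_j|/j$ on which $\varphi_j'$ varies by at most $C/j$. Rescale it to have
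length $j$, with the origin at the point of the graph over its midpoint. Along a
subsequence, the graphs converge locally uniformly to a line. Over every
subinterval of length $1/j$, the graph carries a point of $X_j$ that is not
$1/j$-good.

By $(\bf O_1)$, the rescaled set $X_j$ agrees in $B(0,2)$ with the union of a
bounded number of its pieces $T_{j,i}F$. Here the $T_{j,i}$ are similarities
with ratios bounded away from $0$ and $\infty$. We may assume $T_{j,i}\to T_i$.
Each $T_iF$ then lies below the limit line. By shrinking a segment of this line
once for each $i$, we find a closed segment $G\subset B(0,1)$ such that each
$T_iF$ either contains $G$ or misses it. Some $T_iF$ contains $G$, since $X_j$
has points approaching $G$.

If $T_iF\supset G$, then $T_{j,i}F$ contains the segment $T_{j,i}T_i^{-1}G$ and
lies entirely below the line of that segment. So, for large $j$ and in a fixed
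neighbourhood of the middle half of $G$, the set $X_j$ contains the graphs of a
bounded number of affine functions and lies below their maximum. This maximum is
affine on an interval of length bounded away from zero. There, a point of $X_j$
on the graph of $\varphi_j$ must be on the top segment. Over the middle third of
the interval, all such points are $\mu_0$-good, for a fixed $\mu_0>0$. This is a
contradiction.
\end{proof}

\subsection{Corners}\label{corner-subsec}
The triangle $\Delta(x)$ of a corner of level $\e$ lies in the tube and has area
$\e^2\sin A\cos A$. If $x'$ is another corner of the same level, the three
vertices of $\Delta(x)$ are at least as close to $x$ as to $x'$. Triangles of
the same level are thus disjoint, and
\begin{equation}\label{triangles}
\sum_{\text{level }\e}\sin A\cos A\le\e^{-2}V_X(\e).
\end{equation}
Here and below, such sums run over all corners of the given level.

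\subsubsection{\bfseries\itshape Regular windows.}
Let $\eta>0$ be small. Divide $I$ into equal closed intervals, called
\emph{windows}, of length between $\eta^5/2$ and $\eta^5$. A window $J$ is
\emph{regular} if every point with level in $J$ has slope greater than $\eta$.
The following estimate goes back in substance to Ferry~\cite{Ferry76} and
Fu~\cite{Fu85}.

\begin{lemma}\label{lem-window}
The windows that are not regular have total length at most $C\eta$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points with level in $I$ and slope at most $\eta$. For
$x\in Z$ and any $y$, some $a\in\Sigma(x)$ satisfies
$(y-x)\cdot(x-a)\le\eta\,d(x)|y-x|$. Hence
\[
d(y)^2\le d(x)^2+2\eta\,d(x)|y-x|+|y-x|^2.
\]
Two points of $Z$ within distance $2\eta$ therefore have levels within
$C\eta^2$.

The function $\psi(y)=|y|^2-d(y)^2$ is convex, and its subdifferential at $x$
contains $2\Sigma(x)$. For $x\in Z$, this set has diameter at least $c$. The
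mean of $\psi$ on the circle of centre $x$ and radius $t$ is then a convex
function of $t$ with derivative at least $c$. So the positive measure
$\nabla^2\psi$ (the Laplacian) gives mass at least $c\eta$ to $B(x,\eta)$. Its
total mass in the relevant bounded region is at most $C$. It follows that $Z$ is
covered by $C/\eta$ discs of radius $2\eta$ centred in $Z$, and that its levels
lie in $C/\eta$ intervals of length $C\eta^2$.
\end{proof}

\subsubsection{\bfseries\itshape The second derivative of the area.}
For sets with a smooth boundary, the next formula is due to Fiala~\cite{Fiala41}
and Hartman~\cite{Hartman64}.

\begin{lemma}\label{lem-second}
On a regular window $J$ there is a constant $\kappa_J$ such that, almost
everywhere,
\begin{equation}\label{second}
V_X''(\e)=\kappa_J-2\sum_{\text{\rm level }\e}(\tan A-A).
\end{equation}
\end{lemma}

\begin{proof}
Let finite subsets $X_j$ increase to a dense subset of $X$. Limits of nearest
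points are nearest points, so $J$ is regular for $X_j$ when $j$ is large. The
tube of $X_j$ is bounded by circular arcs, of total angle $\theta$ say, and
$V_{X_j}'=\e\theta$ is continuous. By Gauss--Bonnet, $\theta-2\sum A$ is $2\pi$
times the Euler characteristic of the tube, which is constant on a regular
window. Except at finitely many levels, $\e\sin A$ is locally constant for each
corner, so $A'=-\tan A/\e$. This gives~\eqref{second} for $X_j$, in the sense of
distributions.

Now $V_{X_j}\to V_X$ uniformly, and the sums in~\eqref{second} are uniformly
bounded by~\eqref{triangles}. It suffices to show that they converge for almost
every $\e$. Only countably many points $x$ have three or more nearest points in
$X$, because their sets $\conv\Sigma(x)$ have disjoint nonempty interiors. We
exclude their levels.

Corners with $A<A_0$ contribute $O(A_0^2)$, by~\eqref{triangles}. The other
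corners of $X_j$ can only accumulate at a corner $x$ of $X$, and their contact
points then tend to the two nearest points $a,b$ of $x$. Conversely, given such
an $x$, let $P_j,Q_j$ be the parts of $X_j$ in small neighbourhoods of $a,b$. On
a small disc around $x$, the map
\[
y\mapsto\big(\dist(y,P_j),\dist(y,Q_j)\big)
\]
differs from a fixed invertible affine map by a map with small Lipschitz
constant. Its value at $x$ tends to $(\e,\e)$. For large $j$, it thus takes the
value $(\e,\e)$ exactly once, at a point tending to $x$. So $x$ is the limit of
exactly one corner of $X_j$ with non-vanishing angle, and the angles converge.
\end{proof}

\subsubsection{\bfseries\itshape Following the corners.}
As the level rises, corners move and merge. The next lemma organizes them into
branches. It is a planar counterpart of the monotonicity properties of
Lieutier's flow~\cite{Lieutier04}.

\begin{lemma}\label{lem-branch}
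The corners with level in a regular window $J$ can be partitioned into
\emph{branches}, indexed by $i=1,2,\dots$, with the following properties.
\begin{itemize}
\item[$(i)$] Branch $i$ consists of one corner for each level in an interval
$J_i\subset J$, and on it $A\le C\eta^{-5}/i$.
\item[$(ii)$] There is a nondecreasing function $\Lambda_i$ on $J_i$, with total
increase at most $C$, such that between levels $s<t$ the corner, its angle and
its two contacts change by at most $\Lambda_i(t)-\Lambda_i(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
All corners considered have level in $J$. An interior point of a side has a
unique nearest point. Consequently, no corner is interior to a side, and sides
of distinct corners can only meet in $X$.

The \emph{top} of $x$ is the image of $\Delta(x)$ under the homothety of centre
$x$ and ratio $\eta^2$. It has diameter $O(\eta^2)$ and area at least
$c\eta^5A$, whereas the chord is at distance at least $c\eta$ from $x$.

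\emph{An order.} Write $x\prec x'$ if $x\in\Delta(x')$, and let $s,t$ be the two
levels. Then $x=(1-\lambda)x'+\lambda z$, with $\lambda>0$ and $z$ on the chord
of $x'$. Comparison with the end of the chord nearest to $z$ gives
\[
s\le(1-\lambda)t+\lambda t\sin A'\le t(1-\lambda\eta^2/2).
\]
So $s<t$, the point $x$ lies in the top of $x'$, and
\begin{equation}\label{close}
|x-x'|\le2\eta^{-2}(t-s).
\end{equation}
The sides of $x$ start inside $\Delta(x')$ and can only leave it through its
chord. By convexity, the top of $x$ lies in $\Delta(x')$. This shows that
$\prec$ is transitive.

\emph{Distinct corners whose tops meet are comparable.} Let $y$ be in both tops,
and suppose $x\notin\Delta(x')$. The segment from $y$ to $x$ then meets a side
of $x'$ at a point of $\Delta(x)$. Follow that side up to $x'$. This path meets
no side of $x$ and is too short to reach its chord. Hence $x'\in\Delta(x)$. In
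particular, the corners above a given corner form a chain.

\emph{Successors exist.} Let $x$ have level $s$, and let $t>s$ be in $J$. A
minimizer of $\eta|z-x|-d(z)$ on $\{d\le t\}$ has level at least $s$. Since the
slope exceeds $\eta$, its level is $t$. So a point $x'$ of $\{d\ge t\}$ closest
to $x$ satisfies $|x-x'|\le(t-s)/\eta\le\eta^4$.

The vector $x-x'$ lies in the convex cone spanned by $\Sigma(x')-x'$. Otherwise,
separation and the positivity of the slope would give a direction at $x'$ that
increases $d$ and decreases the distance to $x$. As $x$ has several nearest
points, it is not on a segment joining $x'$ to $\Sigma(x')$. Thus $x'$ is a
corner of level $t$, and $x\prec x'$.

\emph{Branches.} Incomparable corners have disjoint tops. So the corners with
$A\ge2^{-j}$ contain no antichain larger than $C\eta^{-5}2^j$. By Dilworth's
theorem~\cite{Dilworth50}, they are covered by that many chains. Complete each
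chain by all the corners above it, and list the chains for $j=0,1,\dots$ in
turn. Remove from each one the corners that occur earlier in the list; these
form an upper segment of it. What remains satisfies $(i)$.

For $(ii)$, let $x\prec x'$. Let $\alpha<\beta$ be the arguments of the two
sides of $x$, so that $\beta-\alpha=2A$, and define $\alpha',\beta'$ likewise.
The sides of $x$ meet the chord of $x'$, so
\[
\alpha'\le\alpha+C|x-x'|,\qquad\beta'\ge\beta-C|x-x'|.
\]
Hence $|\alpha'-\alpha|+|\beta'-\beta|\le2(A'-A)+C|x-x'|$. In view
of~\eqref{close}, we may take $\Lambda_i(\e)=C(A+C\eta^{-2}\e)$.
\end{proof}

\subsection{Decoupling}\label{dec-subsec}
From now on, $\DD=-\e\,d/d\e$ is understood with the \emph{approximate}
derivative, that is, the derivative along a set of density one. It is linear and
ignores null sets. If a function is Lipschitz on a measurable set $E$, its
approximate derivative exists almost everywhere on $E$ and is bounded by the
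Lipschitz constant.

\begin{lemma}\label{lem-motion}
Along a branch, at almost every level,
\begin{equation}\label{rules}
\DD k=0,\qquad \DD A=\frac k2\,\tau,\qquad \DD\tau=\frac k2\,\tau(1+\tau^2).
\end{equation}
\end{lemma}

\begin{proof}
The corner $x$ and its contacts $(a,u)$, $(b,v)$ have bounded variation, so they
are differentiable almost everywhere. By $(\bf F)$, the integer $k$ is
measurable, which gives $\DD k=0$.

At a level of differentiability where $(a,u)$ is flat, $(\bf F)$ gives $u'=0$
and $a'\cdot u=0$. At the levels where it is not flat, $a$ lies in a set of
length zero, by Lemma~\ref{lem-flat}. A real function that is differentiable on
a set, and maps it to a null set, has derivative zero almost everywhere on
it~\cite{SeVa69}. So $a'=0$ at almost all these levels.

Differentiating $x=a+\e u$ gives $x'\cdot u=1$ in both cases, and similarly
$x'\cdot v=1$. Thus $x'$ bisects $u$ and $v$, and has length $1/\cos A$. For a
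non-flat contact we get $\e u'=x'-u$, so $u$ turns towards the bisector at rate
$\tau/\e$. Adding the two contacts gives $2A'=-k\tau/\e$.
\end{proof}

The rules~\eqref{rules} are those of a corner resting on fixed points and lines.
Their solution is $\sin^2A=q\,\e^{-k}$ with $q$ constant, for which
\[
k\tau^3=k\,(q\e^{-k})^{3/2}\,(1-q\e^{-k})^{-3/2}.
\]
This is the regular series announced in the Introduction.

We must now justify applying~\eqref{rules} under the sum in~\eqref{second}. This
needs an argument: the function $\e$ is itself a convergent sum of step
functions, given by its binary digits. We have to show that $k$ does not switch
too fast. Zero entropy is assumed from here on.

\begin{lemma}\label{lem-margin}
Let $X\in\X_n$ and $\gamma>0$. For $\e\in I$ outside a set of measure at most
$C_\gamma e^{\gamma n}\eta$, every flat contact of every corner of level $\e$
has margin greater than $c\,\eta^{1/p}A^{5/4}$.
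\end{lemma}

\begin{proof}
Let $\ell=\e\sin A$ be half the length of the chord. Say that the corner has
class $m\ge1$ if $r^{m+1}<\ell\le r^m$, and class $0$ if $\ell>r$. In class $m$
we have $cA\le r^m\le C\tan A$. We bound the set of levels at which a corner of
class $m$ has a flat contact $(a,u)$ of margin at most $\eta^{1/p}r^{5m/4}$.

If $m=0$, put $Y=X$. Otherwise, subdivide $X$ by $m$ further generations, and
let $Y$ be the union of the pieces that meet the closed disc of centre $a$ and
radius $2r^m$. Then $r^{-m}Y\in\X_{n+m}$, the set $Y$ contains both contact
points $a,b$, and $(a,u)$ has the same margin in $Y$ as in $X$.

Fix $Y$ up to isometry, and consider all the flat contacts of $Y$ that arise in
this way. By Lemma~\ref{lem-flat}, applied to $r^{-m}Y$, their points form a set
of length at most $C\eta\,r^mr^{pm/4}$. They lie on countably many segments. The
level $\e$ is a function of the contact, namely the radius of the largest disc
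that is tangent there and misses $Y$.

Take the segment as horizontal axis, with $b=(\xi_b,h)$ and $h=2\e\sin^2A$. The
circle that is tangent at abscissa $\xi$ and passes through $b$ has radius
$((\xi-\xi_b)^2+h^2)/(2h)$. At $a$, this function equals $\e$ and has derivative
$\pm\cot A$. For another of our contacts $a'$ on the same segment, of level
$\e'$, it follows that
\[
\e'\le\e+|a-a'|\cot A+|a-a'|^2/(2h).
\]
The roles of $a$ and $a'$ can be exchanged, and $h\ge cr^{2m}$. So the level is
locally Lipschitz with constant $Cr^{-m}$, and the levels attached to $Y$ have
measure at most $C\eta\,r^{pm/4}$. Summing over $Y$ and $m$ gives
$C\eta\sum_m\#\X_{n+m}\,r^{pm/4}$. We conclude by~\eqref{subexp}, since $\gamma$
may be assumed small.
\end{proof}

\begin{prop}\label{prop-dec}
Let $X\in\X_n$. The functions $\DD^jV_X''$, for $j\le3$, exist almost everywhere
on $I$. One has
\begin{equation}\label{third}
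-\DD V_X''(\e)=\sum_{\text{\rm level }\e}k\tau^3,
\end{equation}
and this sum may be differentiated twice more, term by term,
using~\eqref{rules}.

Moreover, there is $K$ such that, for every $\gamma>0$ and all small $\eta$, the
functions $V_X''$, $\DD V_X''$ and $\DD^2V_X''$ are bounded by $\eta^{-K}$ and
$\eta^{-K}$-Lipschitz outside a set of measure at most
$C_\gamma e^{\gamma n}\eta$.
\end{prop}

\begin{proof}
Fix a regular window $J$. Let $\nu_i$ be the Stieltjes measure of $\Lambda_i$,
plus a unit mass at each end of $J_i$. In the manner of~\cite{Hajlasz96}, we
control increments by the maximal function
\[
M_i(s)=\sup_{t\ne s}\frac{\nu_i([s,t])}{|s-t|},
\]
where $[s,t]$ is the closed interval between $s$ and $t$. The Hardy--Littlewood
inequality gives $|\{M_i>\lambda\}|\le C/\lambda$, so $\int_JM_i^{2/3}\le C$.
Put $M=\sum_ii^{-7/4}M_i$. Then
\[
\int_JM^{2/3}\le C\sum_ii^{-7/6}\le C,
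\]
and $M\le\eta^{-9}$ outside a subset of $J$ of measure $C\eta^6$.

Remove from $I$ these subsets, the windows that are not regular, the points
within $\eta^6$ of an end of a window, the points where $|V_X''|>1/\eta$
or~\eqref{second} fails, and the exceptional set of Lemma~\ref{lem-margin}. The
total measure removed is at most $C_\gamma e^{\gamma n}\eta$. Let $E$ be the set
that remains.

Let $\phi(k,A)$ be one of the functions
\[
\tau-A,\qquad k\tau^3,\qquad k^2\tau^3(1+\tau^2).
\]
By~\eqref{rules}, each is a constant multiple of $\DD$ applied to the preceding
one. When $\cos A>\eta$, we have $|\phi|\le\eta^{-K}A^3$ and
$|\partial_A\phi|\le\eta^{-K}A^2$. Let $\phi_i(\e)$ be the value of $\phi$ on
branch $i$, extended by zero outside $J_i$. We claim that
\begin{equation}\label{incr}
|\phi_i(s)-\phi_i(t)|\le\eta^{-K}\,i^{-7/4}\,\nu_i([s,t]),
\qquad s,t\in E\cap J.
\end{equation}

If only one of $s,t$ is in $J_i$, then $\nu_i([s,t])\ge1$, and the claim follows
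from Lemma~\ref{lem-branch}$(i)$. Suppose both are in $J_i$. The change of $A$,
at fixed $k$, contributes at most $\eta^{-K}i^{-2}\nu_i([s,t])$. If $k$ changes
too, some contact is flat at one of the two levels and not at the other. Let $A$
be the angle at the level where it is flat. By Lemma~\ref{lem-margin} and
$(\bf F)$,
\[
\nu_i([s,t])\ge c\,\eta^{1/p}A^{5/4}.
\]
Changing $k$ at this angle contributes at most $\eta^{-K}A^3$, hence at most
$\eta^{-K}A^{7/4}\nu_i([s,t])$ with a larger $K$. This proves~\eqref{incr}.

Summation of~\eqref{incr} shows that $\sum_i\phi_i$ is $\eta^{-K}$-Lipschitz on
$E\cap J$. It is also bounded by $\eta^{-K}$. Furthermore, the difference
quotients of $\sum_{i>L}\phi_i$ at $s$, taken along $E\cap J$, are at most
$\eta^{-K}\sum_{i>L}i^{-7/4}M_i(s)$. This tends to zero as $L\to\infty$. So the
sum may be differentiated term by term, almost everywhere on $E\cap J$. Together
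with Lemmas~\ref{lem-second} and~\ref{lem-motion}, this proves the formulae on
$E$, hence almost everywhere on $I$ by letting $\eta\to0$.

Finally, the three functions of the statement are bounded by $\eta^{-K}$ on $E$,
and points of $E$ in different windows are at least $\eta^6$ apart. The
Lipschitz bound therefore holds on the whole of $E$.
\end{proof}

\subsection{Passage to the limit}
Consider the functions $g_n=-\DD V_n''$ on $[1,2]$. Proposition~\ref{prop-dec},
applied to $X=F\in\X_0$ and $I=[r^n,2r^n]$, gives
\[
g_n(\e)=r^{nD}\sum k\tau^3,
\]
where the sum is over the corners of $F$ of level $r^n\e$.

\begin{prop}\label{prop-convex}
For all $n$ and almost every $\e\in[1,2]$,
\begin{equation}\label{convex}
0\le g_n\le C\lambda^2+\lambda^{-2}(\DD-D)^2g_n\qquad(0<\lambda\le1),
\end{equation}
with $C$ independent of $n$.
\end{prop}

\begin{proof}
Put $\beta=\frac32k(1+\tau^2)$. By~\eqref{rules}, we have
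$\DD\tau^3=\beta\tau^3$ and $\DD\beta=\frac32k^2\tau^2(1+\tau^2)$. Hence
\[
(\DD-D)^2(k\tau^3)=k\tau^3\left((\beta-D)^2+\DD\beta\right)\ge k\tau^5.
\]
The corners with $\tau>\lambda$ thus contribute at most
$\lambda^{-2}(\DD-D)^2g_n$ to $g_n$. The other corners satisfy
$k\tau^3\le4\lambda^2\sin A\cos A$. By~\eqref{triangles}, they contribute at
most $4\lambda^2V_n(\e)\le C\lambda^2$.
\end{proof}

The operator $\DD-D$ annihilates the singular power $\e^{-D}$. It only remains
to carry~\eqref{convex} over to the limit.

\begin{proof}[Proof (Theorem~\ref{thm-main})]
Take $I=[1,2]$, with $\rho$ as in Proposition~\ref{prop-sum} and $K$ as in
Proposition~\ref{prop-dec}. Choose $\gamma>0$ such that $\rho\,e^{3\gamma K}<1$.
Apply Proposition~\ref{prop-dec} to every $X\in\X_m$, with
$\eta=\eta_0e^{-3\gamma m}$. By~\eqref{subexp}, the exceptional sets have total
measure at most
\[
C_\gamma\,\eta_0\sum_{m\ge0}e^{-\gamma m}.
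\]
For small $\eta_0$, their complement $E$ in $[1,2]$ has positive measure.

Let $\|\cdot\|$ be the sum of the supremum norm and the Lipschitz constant on
$E$. By~\eqref{harm},
\[
\|\DD^jR_m''\|=O\big(\rho^me^{3\gamma Km}\big),\qquad j=0,1,2,
\]
and these bounds are summable. Since $u_n\to u_\infty$, each sequence
$\DD^jV_n''$, for $j=0,1,2$, converges in this norm. For $j=0$ the limit is
$V_\infty''$. Convergence in $\|\cdot\|$ implies convergence of approximate
derivatives almost everywhere on $E$. We obtain in succession
\[
\DD^jV_n''\longrightarrow\DD^jV_\infty''\quad\hbox{almost everywhere on $E$},
\qquad j=1,2,3.
\]

Suppose now that $F$ is Minkowski measurable, so that
$V_\infty(\e)=\M\e^{2-D}$. Then, almost everywhere on $E$,
\[
g_n\longrightarrow\M\,D(D-1)(2-D)\,\e^{-D},\qquad
(\DD-D)^2g_n\longrightarrow0.
\]
In~\eqref{convex}, let $n\to\infty$ and then $\lambda\to0$. This gives
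$\M\,D(D-1)(2-D)=0$, which is impossible, since $\M>0$ and $D$ is not an
integer.
\end{proof}

\section{\bf Conclusions}\label{conclu-sec}

\emph{Classification of planar lattice sets.}
A set with $D<1$ is totally disconnected, so Theorem~\ref{thm-neck} applies to
it. For $D=1$, Mattila~\cite{Mattila82} proved that $F$ either lies on a line or
meets every $C^1$ curve in a set of length zero. In the second case $F$ is
totally disconnected, since it has finite length and a non-degenerate continuum
of finite length contains a rectifiable arc. On the other hand, $F$ is
measurable when $D$ equals the dimension of its affine
hull~\cite[Th.~1.1]{KoPeWi16}. This gives the following table.
\[
\hbox{\small
\begin{tabular}{llcl}
\hline\hline
\em Dimension & \em Hypothesis & \em Measurable & \em References\\
\hline
$0<D<1$ & none & no & Th.~\ref{thm-neck}\\
$D=1$ & not on a line & no & Th.~\ref{thm-neck}\\
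$D=1$ & on a line & yes & \cite{KoPeWi16}\\
$1<D<2$ & finite type, or zero entropy & no & Th.~\ref{thm-main}\\
$1<D<2$ & a bottleneck & no & Th.~\ref{thm-neck}\\
$1<D<2$ & pluriphase & no & \cite{KoPeWi16}\\
$D=2$ & none & yes & \cite{KoPeWi16}\\
\hline\hline
\end{tabular}}
\]
A planar counterexample to the conjecture would need exponentially many relative
positions of neighbouring pieces, in infinitely many generations, and yet no
bottleneck. We have not excluded this. Our estimates lose a power of the number
of shapes, and the factor $\rho^m$ in~\eqref{harm} need no longer make up for
that loss.

\smallskip
\emph{Methodology.}
In~\cite{BeFlGu11}, decoupling leads to every Fourier coefficient of the
oscillation. Here it identifies none of them, and it gives no lower bound on the
amplitude. It yields instead the inequality~\eqref{convex}, which holds because
all corners contribute with the same sign, and which shows that the non-real
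poles cannot all be cancelled. The argument may be of use for other harmonic
sums whose base function is known only through its local behaviour. Its
geometric part is planar, and we make no claim about higher dimensions.

\end{document}
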